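\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\jp}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
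\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Closed Estimates of Acoustically Averaged Transport Noise and the Low Mach Number Limit of the Stochastic Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the low Mach number limit of the three dimensional isentropic Euler equations with transport noise, for large, smooth, ill-prepared data on the whole space and on the torus. The noise is either white in time or has a correlation time $\delta$ which vanishes with the Mach number $\ep$. The limit depends on $r=\lim\delta/\ep\in[0,\infty]$. For $r=\infty$ it is the incompressible Euler equation with Leray projected Stratonovich noise. For finite $r$, white noise included, it is a different equation unless the noise is constant in space. On the whole space an explicit damping of order zero appears, and we prove convergence in probability throughout the lifetime of the limit, with a rate when $\delta=r\ep$. On the torus we prove convergence in law to a system driven by infinitely many new Brownian Motions. The proofs rest on closed Sobolev estimates, uniform in $r$, for transport noise averaged along the acoustic flow.
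\end{abstract}

\tableofcontents

\section{Introduction}\label{sec intro}

This paper is about the low Mach number limit of the isentropic Euler equations with transport noise. On $\mathcal{O}=\R^3$ or $\mathcal{O}=\T=(\R/2\pi\mathbb{Z})^3$, the density $\rho$ and velocity $u$ satisfy
\begin{equation}\label{physical}
\begin{aligned}
d\rho+\dv(\rho u)\,dt&=\sum_{i=1}^I\cL_{\xi_i}\rho\circ dW^{\delta,i},\\
d(\rho u)+\dv(\rho u\otimes u)\,dt+\frac{1}{\gamma\ep^2}\nabla\rho^\gamma\,dt&=\sum_{i=1}^I\cL_{\xi_i}(\rho u)\circ dW^{\delta,i}.
\end{aligned}
\end{equation}
Here $\ep$ is the Mach number, $\gamma\geq1$, $\cL_\xi=\xi\cdot\nabla$, and the $\xi_i$ are smooth divergence-free vector fields. For $\delta=0$ the drivers are independent Brownian Motions $W^i$ and the integrals are Stratonovich. For $\delta>0$ they are integrated Ornstein-Uhlenbeck processes with correlation time $\delta$. In both cases smooth solutions conserve energy path by path. As $\ep$ and $\delta$ tend to zero, the natural candidate for the limit is
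\begin{equation}\label{projected}
dv+\cP\cL_vv\,dt=\sum_i\cP\cL_{\xi_i}v\circ dW^i,
\end{equation}
with $\cP$ the Leray Projector. This equation also conserves energy, and its local strong solutions on the torus were constructed by Goodair \cite{G}. We ask whether it is the correct limit.\\

The deterministic theory goes back to Klainerman and Majda \cite{KM}. Ill-prepared data carry sound waves of order one. These were treated by Ukai \cite{U} on the whole space, where they disperse, and by Schochet \cite{S} on the torus, where they are filtered out; see \cite{DG,LM} for viscous fluids. The stochastic limit was proven by Breit, Feireisl and Hofmanov\'a \cite{BFH} and developed in \cite{CCY,HKS,M}. In those works the noise is a force which contains no derivative of the solution, and the limit is the expected incompressible equation. For compressible fluids with transport noise, weak solutions of the viscous system were constructed in \cite{BFHM,BFHZ} and measure-valued solutions of the inviscid system in \cite{BBM}. Local classical solutions, with noise in the velocity equation, were obtained in \cite{KTW}. These existence results are at fixed Mach number. For fluids which are already incompressible, the passage from coloured advection to transport noise is studied in \cite{CHLN,DHM,DP,FP}, and a limit of rapid rotation with transport noise in \cite{GS}. We know of no publication which identifies the limit of (\ref{physical}) for non-constant $\xi_i$, even for white noise and well-prepared data.\\

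We answer the question for every relative size of the two parameters. Sound waves have period of order $\ep$, and the answer depends on $r=\lim\delta/\ep$. Write $\cQ=1-\cP$, $\cL_i=\cL_{\xi_i}$, and let $\cT_if=\sum_jf^j\nabla\xi_i^j$ be the stretching operator, whose adjoint is $\cT_i^*f=\cL_f\xi_i$. On $\R^3$ the limit is
\begin{equation}\label{limit R}
dv+\cP\cL_vv\,dt+\frac12D_rv\,dt=\frac12\sum_i(\cP\cL_i)^2v\,dt+\sum_i\cP\cL_iv\,dW^i,
\end{equation}
where
\begin{equation}\label{Dr}
D_r=\sum_i\cP\cT_i(1-r^2\Delta)^{-1}\cQ\cT_i^*\quad\text{for }r<\infty,\qquad D_\infty=0.
\end{equation}
For $r=\infty$ this is the It\^o form of (\ref{projected}). For finite $r$ the energy decays according to
\begin{equation}\label{energy}
\norm{v_t}^2+\sum_i\int_0^t\norm{(1-r^2\Delta)^{-\frac12}\cQ\cL_{v_s}\xi_i}^2ds=\norm{v_0}^2.
\end{equation}
The gradient part of $\cL_iv$ is a source of sound in the sense of Lighthill \cite{L}, and $(1-r^2\Delta)^{-1}$ is the power spectrum of the driver at the acoustic frequency. For white noise the total corrector in (\ref{limit R}) is $\frac12\sum_i\cP\cL_i^2$. The limit then converts to It\^o form first and projects afterwards, whereas (\ref{projected}) does the opposite. On the torus the sound cannot escape. It stays of order one and acts back on the velocity through new Brownian Motions, indexed by differences of acoustic frequencies. This structure is familiar from the averaging of Khasminskii \cite{K} and the weak coupling limit of Davies \cite{D}.\\

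Our starting point is the idea with which Goodair \cite{G} closed the Sobolev estimates for (\ref{projected}). He writes $\cL_i=B_i-\cT_i$, where the transport-stretching operator $B_i$ maps gradients to gradients and $\cT_i$ has order zero. Thus transport noise couples gradients to divergence-free fields only at order zero. In a compressible fluid the gradients are the sound waves, and we use this observation three times. It identifies $D_r$ as a bounded operator. It closes an $L^p$ estimate for the projected noise, which we need because dispersing sound is small in $L^p$ but not in $L^2$. Finally, its Fourier counterpart is the first step of our main estimate.\\

That estimate addresses the following difficulty. Coloured noise has amplitude $\delta^{-1/2}$, so Sobolev norms must be corrected before they can be bounded. We use the perturbed test function method \cite{PSV}, as \cite{DHM,DP} do for viscous incompressible fluids. Here the corrector contains the transport operator averaged along the acoustic flow for a time $r$, and there is no viscosity to absorb a lost derivative. Proposition \ref{main prop} shows that no derivative is lost, with a constant independent of $r$. At $r=0$ it is the classical estimate for unprojected noise \cite{GK}, and as $r\to\infty$ it returns the projected estimate of \cite{G}. We work with smooth data and finitely many smooth fields, and do not treat viscosity or boundaries. The paper is arranged as follows.

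\begin{itemize}
\item The rest of Section \ref{sec intro} contains the preliminaries, with the main results in Subsection \ref{subs main}.
\item Section \ref{sec noise} proves the estimates on the noise.
\item Section \ref{sec limit} proves the bounds which are uniform in the Mach number, and passes to the limit.
\item Appendix \ref{appendix} states the standard results that we use.
\end{itemize}

\subsection{Functional Analytic Preliminaries}

We write $\inner{\cdot}{\cdot}$ and $\norm{\cdot}$ for the inner product and norm of $L^2(\mathcal{O})$. With $\Lambda=(1-\Delta)^{1/2}$, the space $H^k$ carries the inner product $\inner{f}{g}_k=\inner{\Lambda^kf}{\Lambda^kg}$ and norm $\norm{\cdot}_k$, and $H^\infty=\bigcap_kH^k$. Put $\jp{n}=(1+|n|^2)^{1/2}$ and let $J_n$ be the projection onto frequencies of size at most $n$. The operator $\cQ=\nabla\Delta^{-1}\dv$ projects onto gradients, so on the torus $\cP$ retains constants. Constants denoted by $c$ never depend on $\ep$, $\delta$ or $r$ unless we say so.

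Let $\kappa=(\gamma-1)/2$ and $q=(\rho^\kappa-1)/(\kappa\ep)$, read as $q=\ep^{-1}\log\rho$ if $\kappa=0$. For $U=(q,u)$ define
$$\cA U=(\dv u,\nabla q),\qquad N(U,V)=\cL_uV+\kappa q\,\cA V.$$
By the chain rule, as long as $\rho>0$, the system (\ref{physical}) is equivalent to
\begin{equation}\label{sym}
dU+\frac1\ep\cA U\,dt+N(U,U)\,dt=\sum_i\cL_iU\circ dW^{\delta,i}.
\end{equation}
We work with (\ref{sym}). Any bound on $\norm{U}_2$ which is uniform in $\ep$ gives $\rho=1+O(\ep)$, so positivity of the density will be automatic.

The symmetric part of $N(U,\cdot)$ is multiplication by a matrix of size at most $c\norm{\nabla U}_{L^\infty}$. For $k\geq3$, the Kato-Ponce commutator estimate \cite{KP} and the algebra property of $H^k$ give
\begin{align}
\norm{\Lambda^kN(U,V)-N(U,\Lambda^kV)}&\leq c\left(\norm{\nabla U}_{L^\infty}\norm{V}_k+\norm{U}_k\norm{\nabla V}_{L^\infty}\right),\label{KP}\\
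\left|\inner{N(U,V)}{V}_k\right|&\leq c\left(\norm{\nabla U}_{L^\infty}\norm{V}_k+\norm{U}_k\norm{\nabla V}_{L^\infty}\right)\norm{V}_k,\label{N energy}\\
\norm{N(U,V)}_k&\leq c\norm{U}_k\norm{V}_{k+1}.\label{N bound}
\end{align}

The operator $\cA$ is skew-adjoint, and the acoustic flow $S(t)=e^{-t\cA}$ is unitary on every $H^k$. Its generator is described by the symbol $\ii A(n)$ of $\cA$, where
$$A(n)=\begin{pmatrix}0&n^{\top}\\ n&0\end{pmatrix}=\sum_{\alpha\in\{-1,0,1\}}\alpha|n|\,\pi_\alpha(n).$$
With $\hat n=n/|n|$ and $\hat0=0$, the spectral projections are $\pi_{\pm1}(n)=\frac12(A(\hat n)^2\pm A(\hat n))$ and $\pi_0(n)=1-A(\hat n)^2$. They are polynomials in $\hat n$, and
\begin{equation}\label{hat}
|n|\,\big|\widehat{n+m}-\hat n\big|\leq2|m|.
\end{equation}
We split $U$ into $\sP U=\cP u$ and $\Pi U=(q,\cQ u)$, so that $U=(0,\sP U)+\Pi U$. Note that $\sP S(t)=\sP$ and $\cA^2=\Delta\Pi$. Hence
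\begin{equation}\label{resolvent}
\int_0^\infty e^{-s}S(rs)\,ds=(1+r\cA)^{-1}=(1-\Pi)+(1-r\cA)(1-r^2\Delta)^{-1}\Pi.
\end{equation}

\subsection{Stochastic Preliminaries}\label{subs stoch}

Let $W^1,\dots,W^I$ be independent Brownian Motions on a filtered probability space satisfying the usual conditions. For $\delta>0$ put
$$dW^{\delta,i}=\eta^i\,dt,\qquad \delta\,d\eta^i=-\eta^i\,dt+dW^i,\qquad\eta^i_0=0.$$
For $\delta=0$ the right side of (\ref{sym}) means $\frac12\sum_i\cL_i^2U\,dt+\sum_i\cL_iU\,dW^i$. Throughout, $\delta=\delta_\ep\in[0,1)$ and
\begin{equation}\label{regime}
\delta_\ep\to0,\qquad r_\ep:=\delta_\ep/\ep\to r\in[0,\infty]\qquad\text{as }\ep\to0.
\end{equation}
A family $(X_\ep)$ is \emph{bounded in probability} if $\lim_{\lambda\to\infty}\limsup_{\ep\to0}\PP(|X_\ep|>\lambda)=0$.

Set $y=\sqrt\delta\,\eta$, so that $\E|y_t|^2\leq I/2$. For a fixed $a\in(0,\frac12)$ define
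$$\vartheta=\inf\left\{t\geq0:\sqrt\delta\,(1+|y_t|)^3\geq\delta^a\right\}.$$
When $\delta=0$ we take $y=0$ and $\vartheta=\infty$. The supremum of $|y|$ over an interval of length $\delta$ has moments of all orders, bounded uniformly in $\delta$ and in the interval. A union bound over $\lceil T/\delta\rceil$ such intervals shows that, for every $T$,
\begin{equation}\label{OU}
\PP(\vartheta\leq T)\to0,\qquad\text{and}\qquad\int_0^T|y_t|^2dt\ \text{ is bounded in probability.}
\end{equation}

\subsection{Transport Noise and its Acoustic Averages}\label{subs transport}

We assume that each $\xi_i$ is real, divergence-free, and of the form $\xi_i(x)=\int e^{\ii l\cdot x}\hat\xi_i(dl)$ for a vector measure with finite moments of all orders. On $\T$ this is just smoothness. On $\R^3$ it covers Schwartz fields and smooth periodic fields.

If $w$ is a gradient then $(\cL_i+\cT_i)w=\nabla(\xi_i\cdot w)$. This is the property used in \cite{G}. Together with its adjoint it reads
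\begin{equation}\label{key}
\cP\cL_i\cQ=-\cP\cT_i\cQ,\qquad\cQ\cL_i\cP=\cQ\cT_i^*\cP.
\end{equation}
The second identity is an instance of $\cQ\cL_fg=\cQ\cL_gf$, which holds for divergence-free $f$ and $g$. The operators $D_r$ of (\ref{Dr}) are bounded on $H^k$, and on $L^p(\R^3)$ for $1<p<\infty$, uniformly in $r$. By dominated convergence in Fourier space, $r\mapsto D_rf$ is continuous from $[0,\infty]$ to $H^k$ for each $f\in H^k$.

For a linear operator $X$ and $0\leq r<\infty$ define
$$X(s)=S(-s)XS(s),\qquad\cR_rX=\int_0^\infty e^{-s}X(rs)\,ds,\qquad G_i^r=\cR_r\cL_i.$$
The superscript $r$ is never a power. The map $\cR_r$ does not increase operator norms between Sobolev spaces, and it commutes with taking adjoints. Integration by parts gives
\begin{equation}\label{homological}
\cR_rX=X+r[\cA,\cR_rX].
\end{equation}

On the torus we also use the mean $\cM[f]=\lim_{t\to\infty}t^{-1}\int_0^tf(s)\,ds$. Let $\phi_0=1$, and let $(\phi_j)_{j\geq1}$ enumerate the functions $\sqrt2\cos\omega s$ and $\sqrt2\sin\omega s$, where $\omega$ runs over the positive numbers of the form $|n|\pm|n'|$ with $n,n'\in\mathbb{Z}^3$. These functions are orthonormal for $\cM$. Put $G_i^\infty V=\cM[\cL_i(s)V]$, and for $r\in[0,\infty]$ define
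\begin{equation}\label{averaged operators}
\begin{gathered}
\cB^rV=\frac12\sum_i\cM\left[(G_i^r\cL_i)(s)V\right],\qquad\cC^r_{i,j}V=\cM\left[\phi_j(s)G_i^r(s)V\right],\\
\bar N(V,V')=\cM\left[S(-s)N(S(s)V,S(s)V')\right].
\end{gathered}
\end{equation}
For $V,V'\in H^\infty$ these means exist in every $H^k$, since inserting $J_n$ approximates each function of $s$ uniformly by trigonometric polynomials. Between eigenspaces of $\cA$ whose eigenvalues differ by $\ii\omega$, the map $\cR_r$ is multiplication by $(1-\ii r\omega)^{-1}$. Therefore $r\mapsto G_i^rV$ is continuous from $[0,\infty]$ to $H^k$, uniformly for $V$ in bounded subsets of $H^{k+2}$.

\subsection{Main Results}\label{subs main}

We first state the estimate on the noise, and then the limit theorems. Define the symmetric bilinear form
$$\cE^r_{i,k}(U,V)=\inner{G_i^rU}{V}_k+\inner{U}{G_i^rV}_k.$$

\begin{proposition}\label{main prop}
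Let $k\geq3$ be an integer. There is a constant $c$ such that for all $r\in[0,\infty)$, all $i,j$ and all $U,V\in H^\infty$,
\begin{align}
\left|\cE^r_{i,k}(U,V)\right|&\leq c\norm{U}_k\norm{V}_k,\label{est1}\\
\left|\cE^r_{i,k}(U,\cL_jU)\right|&\leq c\norm{U}_k^2,\label{est2}\\
\left|\cE^r_{i,k}(U,N(U,U))\right|&\leq c\norm{U}_3\norm{U}_k^2.\label{est3}
\end{align}
\end{proposition}

\begin{definition}
A maximal smooth solution of an equation is a pair $(U,\Theta)$ with the following properties. The stopping time $\Theta$ is positive. The process $U$ is adapted, has paths in $C([0,\Theta);H^k)$ for every $k$, and satisfies the It\^o form of the equation on $[0,\Theta)$. Almost surely on $\{\Theta<\infty\}$ we have $\sup_{t<\Theta}\norm{U_t}_3=\infty$.
\end{definition}

Fix a deterministic $U_0=(q_0,u_0)\in H^\infty$, with no smallness or divergence condition. Equation (\ref{sym}) has a unique maximal smooth solution $(U^\ep,\Theta^\ep)$, $U^\ep=(q^\ep,u^\ep)$, as we show in Subsection \ref{subs existence}. A norm of $U^\ep$ over $[0,\tau]$ is read as $+\infty$ on $\{\Theta^\ep\leq\tau\}$. We assume (\ref{regime}).

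\begin{theorem}\label{thm R}
Let $\mathcal{O}=\R^3$. Equation (\ref{limit R}) with $v_0=\cP u_0$ has a unique maximal smooth solution $(v,\Theta)$. Let $\tau$ be a bounded stopping time with $\tau<\Theta$ almost surely, and let $3<p<\infty$. Then:
\begin{enumerate}
\item $\PP(\Theta^\ep>\tau)\to1$, and $\sup_{t\leq\tau}\norm{U^\ep_t}_k$ is bounded in probability for every $k$.
\item The error
$$\mathrm{Err}_\ep=\sup_{t\leq\tau}\norm{\cP u^\ep_t-v_t}_{L^p}+\norm{(q^\ep,\cQ u^\ep)}_{L^2(0,\tau;L^p)}$$
tends to zero in probability.
\item If $\delta=r\ep$ with $0\leq r<\infty$, then $\ep^{\frac1p-\frac12}\,\mathrm{Err}_\ep$ is bounded in probability.
\end{enumerate}
\end{theorem}

On the torus we consider the filtered solution $V^\ep_t=S(-t/\ep)U^\ep_t$, for which $\sP V^\ep=\cP u^\ep$. The limit is
\begin{equation}\label{limit T}
dV+\bar N(V,V)\,dt=\cB^rV\,dt+\sum_{i=1}^I\sum_{j\geq0}\cC^r_{i,j}V\,dW^{i,j},\qquad V_0=U_0,
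\end{equation}
where the $W^{i,j}$ are independent Brownian Motions.

\begin{theorem}\label{thm T}
Let $\mathcal{O}=\T$. Equation (\ref{limit T}) has a unique maximal smooth solution $(V,\Theta)$. For $T>0$ and $k\geq3$:
\begin{enumerate}
\item For every bounded continuous $F:C([0,T];H^k)\to\R$ which vanishes outside a bounded set,
$$\E\left[F(V^\ep)\mathbf{1}_{\Theta^\ep>T}\right]\to\E\left[F(V)\mathbf{1}_{\Theta>T}\right].$$
In particular $\liminf_{\ep\to0}\PP(\Theta^\ep>T)\geq\PP(\Theta>T)$.
\item If $r=\infty$ then $\cC^r_{i,j}=0$ for $j\geq1$. Taking $W^{i,0}=W^i$, we have $\sup_{t\leq\tau}\norm{V^\ep_t-V_t}_k\to0$ in probability for every bounded stopping time $\tau<\Theta$.
\item The limiting velocity $v=\sP V$ satisfies
\begin{equation}\label{slow T}
dv+\cP\cL_vv\,dt+\frac12D_rv\,dt=\frac12\sum_i(\cP\cL_i)^2v\,dt+\sum_i\cP\cL_iv\,dW^{i,0}-\sum_i\sum_{j\geq1}\cP\cT_iw_j\,dW^{i,j}.
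\end{equation}
Here $w_j$ is the velocity component of $(1+r\cA)^{-1}\cM[\phi_j(s)S(s)V]$ if $r<\infty$, and $w_j=0$ if $r=\infty$.
\end{enumerate}
\end{theorem}

The two theorems decide when (\ref{projected}) is the incompressible limit.

\begin{corollary}\label{cor}
Let $v$ be the limiting velocity on either domain.
\begin{enumerate}
\item If $r=\infty$, or if every $\xi_i$ is constant, then $v$ solves (\ref{projected}).
\item Let $r<\infty$, $q_0=0$ and $\dv u_0=0$, and suppose that $\cQ\cL_{u_0}\xi_i\neq0$ for some $i$. Then almost surely $\norm{v}$ is non-constant on every interval $[0,t]$ with $0<t<\Theta$. Hence $v$ does not solve (\ref{projected}) for any choice of Brownian Motions.
\item If some $\xi_i$ is non-constant, the last hypothesis of item 2 holds for all divergence-free $u_0\in H^\infty$ outside a proper closed subspace.
\end{enumerate}
\end{corollary}

\section{Estimates on the Noise}\label{sec noise}

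We prove Proposition \ref{main prop} in Subsection \ref{subs averaged}. The projected noise is treated in Subsection \ref{subs projected}, and the noise of the limit equations in Subsection \ref{subs limit noise}.

\subsection{Acoustically Averaged Noise}\label{subs averaged}

Fix $i$ and $k$, and put
$$E=\Lambda^k\cL_i\Lambda^{-k}-\Lambda^{-k}\cL_i\Lambda^k.$$
Since $\cL_i$ is skew-symmetric, $E$ and $\cR_rE$ are symmetric. Since $S$ commutes with $\Lambda$,
\begin{equation}\label{form}
\cE^r_{i,k}(U,V)=\inner{(\cR_rE)\Lambda^kU}{\Lambda^kV}.
\end{equation}
Write $\hat\xi_i(dl)=z(l)\mu(dl)$ with $|z|=1$. We say that an operator has kernel $g(l,n)$ if it equals $\int e^{\ii l\cdot x}g(l,-\ii\nabla)\,\mu(dl)$. It sends the frequency $n$ to $n'=n+l$, and its norm on $L^2$ is at most $\int\sup_n|g(l,n)|\,\mu(dl)$. We write $g=O(\jp{n}^{-j})$ if $|g(l,n)|\leq c\jp{l}^c\jp{n}^{-j}$ with $c$ independent of $r$.

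\begin{lemma}\label{lem symbol}
The kernel of $E$ is $O(1)$. Moreover $\cR_rE=E_0+E_{-1}$, where $E_{-1}$ has kernel $O(\jp{n}^{-1})$ and $E_0$ has kernel
$$h(l,n)=2k\,\ii\,(z\cdot\hat n)\sum_\alpha\frac{l\cdot\hat n}{1-\ii r\alpha\,l\cdot\hat n}\,\pi_\alpha(n).$$
The matrix $h(l,n)$ commutes with $A(n)$, and uniformly in $r$,
\begin{equation}\label{h bounds}
|h(l,n)|\leq c|l|,\qquad|n|\,|h(l,n+m)-h(l,n)|\leq c|l||m|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varrho=\jp{n'}/\jp{n}$ and $\omega=|n'|-|n|$. The kernel of $E$ is the scalar $g=\ii(z\cdot n)(\varrho^k-\varrho^{-k})$. For $|n|\geq2\jp{l}$ we have $\varrho=1+\omega/|n|+O(\jp{n}^{-2})$, and Taylor expansion gives
\begin{equation}\label{taylor}
g=2k\,\ii\,(z\cdot\hat n)\,\omega+O(\jp{n}^{-1}),\qquad\omega=l\cdot\hat n+O(\jp{n}^{-1}).
\end{equation}
For $|n|\leq2\jp{l}$ every term is bounded by a power of $\jp{l}$, so (\ref{taylor}) holds there too. In particular $g=O(1)$.

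The kernel of $\cR_rE$ is
$$g(l,n)\sum_{\alpha,\alpha'}\frac{\pi_{\alpha'}(n')\pi_\alpha(n)}{1-\ii r(\alpha'|n'|-\alpha|n|)}.$$
Every denominator has modulus at least one. By (\ref{hat}), $\pi_{\alpha'}(n')=\pi_{\alpha'}(n)+O(\jp{n}^{-1})$, so the terms with $\alpha'\neq\alpha$ are $O(\jp{n}^{-1})$. This gain of one order between different types of wave is the Fourier counterpart of (\ref{key}). Using (\ref{taylor}) in the remaining terms, the kernel becomes
$$2k\,\ii\,(z\cdot\hat n)\sum_\alpha f_\alpha(\omega)\pi_\alpha(n)+O(\jp{n}^{-1}),\qquad f_\alpha(\omega)=\frac{\omega}{1-\ii r\alpha\omega}.$$
The numerator vanishes at the resonance $\omega=0$, and this is what makes the estimate uniform in $r$. Indeed $f_\alpha(0)=0$ and $f_\alpha'(\omega)=(1-\ii r\alpha\omega)^{-2}$, so $f_\alpha$ is $1$-Lipschitz for every $r$. We may therefore replace $\omega$ by $l\cdot\hat n$, which gives the decomposition. As a function of $\hat n$ in the closed unit ball, $h$ is bounded by $c|l|$ and Lipschitz with constant $c|l|$. Now (\ref{h bounds}) follows from (\ref{hat}).
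\end{proof}

The next lemma treats the noise and the nonlinearity together, since $\cL_j=N((0,\xi_j),\cdot)$.

\begin{lemma}\label{lem commutator}
Let $Y=(\beta,b)=\int e^{\ii m\cdot x}\hat Y(dm)$ be real, with $[Y]:=\int\jp{m}\,|\hat Y|(dm)<\infty$. Then for all $F\in H^\infty$ and $r\in[0,\infty)$,
$$\left|\inner{(\cR_rE)F}{N(Y,F)}\right|\leq c\,[Y]\norm{F}^2.$$
\end{lemma}

\begin{proof}
Put $X=N(Y,\cdot)$. By the symmetry of $\cR_rE$,
$$2\inner{(\cR_rE)F}{XF}=\inner{[\cR_rE,X]F}{F}+\inner{(X+X^*)(\cR_rE)F}{F}.$$
The operators $X+X^*$, $X\Lambda^{-1}$ and $\Lambda^{-1}X$ have norm at most $c[Y]$ on $L^2$. By Lemma \ref{lem symbol}, the operators $\cR_rE$, $\Lambda E_{-1}$ and $E_{-1}\Lambda$ are bounded uniformly in $r$. This controls the last term above, as well as $XE_{-1}$ and $E_{-1}X$.

It remains to bound $[E_0,X]$. By linearity we may take a single mode $Y=e^{\ii m\cdot x}(\beta_m,b_m)$ with $|(\beta_m,b_m)|=1$. Then $X$ sends the frequency $n$ to $n+m$ through the matrix
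$$\mathsf{x}(n)=\ii\,(b_m\cdot n)+\ii\kappa\beta_mA(n).$$
This matrix is linear in $n$ and commutes with $h(l,n)$. Hence $[E_0,X]$ sends $n$ to $n+l+m$ through
$$h(l,n+m)\mathsf{x}(n)-\mathsf{x}(n+l)h(l,n)=\big(h(l,n+m)-h(l,n)\big)\mathsf{x}(n)-\mathsf{x}(l)h(l,n).$$
By (\ref{h bounds}) this is at most $c\jp{l}^2\jp{m}$. Integrating in $l$ and $m$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main prop}]
The bound (\ref{est1}) follows from (\ref{form}) and Lemma \ref{lem symbol}. Let $F=\Lambda^kU$. The operator $\Lambda^k\cL_j\Lambda^{-k}-\cL_j$ has kernel $\ii(z\cdot n)(\varrho^k-1)=O(1)$, with $z$ and $\mu$ now taken from $\xi_j$. Thus $\Lambda^k\cL_jU$ differs from $\cL_jF$ by at most $c\norm{U}_k$ in $L^2$, and Lemma \ref{lem commutator} with $Y=(0,\xi_j)$ gives (\ref{est2}). By (\ref{KP}), $\Lambda^kN(U,U)$ differs from $N(U,F)$ by at most $c\norm{U}_3\norm{U}_k$ in $L^2$. Cauchy-Schwarz gives $[U]\leq c\norm{U}_3$, so Lemma \ref{lem commutator} with $Y=U$ gives (\ref{est3}).
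\end{proof}

\subsection{Leray Projected Noise}\label{subs projected}

We first compute the action of the averaged noise on the divergence-free velocity.

\begin{lemma}\label{lem slow}
For $r<\infty$ we have $\sP G_i^r=\sP\cL_i(1+r\cA)^{-1}$. For divergence-free $v\in H^\infty$,
\begin{equation}\label{slow identities}
\sP G_i^r(0,v)=\cP\cL_iv,\qquad\sum_i\sP G_i^r\cL_i(0,v)=\sum_i(\cP\cL_i)^2v-D_rv.
\end{equation}
On $\R^3$, for $1<p<\infty$ and uniformly in $r$,
\begin{equation}\label{slow Lp}
\norm{\sP G_i^rZ}_{W^{1,p}}+\norm{\sP G_i^r\cL_iZ}_{L^p}\leq c\norm{Z}_{W^{2,p}}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $\sP S(t)=\sP$ and (\ref{resolvent}). As $\cA(0,v)=0$, it gives the first identity in (\ref{slow identities}). By (\ref{resolvent}) and (\ref{key}), the velocity component of $(1+r\cA)^{-1}(0,\cL_iv)$ is
$$\cP\cL_iv+(1-r^2\Delta)^{-1}\cQ\cT_i^*v.$$
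The last term is a gradient, on which $\cP\cL_i$ acts as $-\cP\cT_i$. This proves the second identity. Finally, (\ref{resolvent}) and Mikhlin's theorem show that $(1+r\cA)^{-1}$ is bounded on each $W^{k,p}$ uniformly in $r$, which gives (\ref{slow Lp}).
\end{proof}

We next close the estimate for the projected noise in $L^p$.

\begin{lemma}\label{lem Lp}
Let $\mathcal{O}=\R^3$, $3<p<\infty$ and $\Phi(f)=\int|f|^p$. For $f,g\in H^\infty$ with $\dv f=0$,
$$\Phi'(f)\left[(\cP\cL_i)^2f\right]+\Phi''(f)\left[\cP\cL_if+g,\cP\cL_if+g\right]\leq c\norm{f}_{L^p}^{p-2}\left(\norm{f}_{L^p}^2+\norm{g}_{W^{1,p}}^2\right).$$
\end{lemma}

\begin{proof}
We drop the index $i$ and the base point $f$. By (\ref{key}), $\cP\cL=\cL+K$ on divergence-free fields, where $K=-\cQ\cT^*$ is bounded on $L^p$. Also by (\ref{key}),
$$[\cQ,\cL]=\cQ\cL\cP-\cP\cL\cQ=\cQ\cT^*\cP+\cP\cT\cQ$$
is bounded on $L^p$. Since $[\cT^*,\cL]$ is multiplication by a bounded matrix, the commutator $[K,\cL]=-[\cQ,\cL]\cT^*-\cQ[\cT^*,\cL]$ is bounded on $L^p$ too. For every $h\in H^\infty$,
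\begin{equation}\label{ibp}
\Phi''[\cL f,h]+\Phi'[\cL h]=\int\cL\left(p|f|^{p-2}f\cdot h\right)=0.
\end{equation}
We use this first with $h=\cP\cL f$ and then with $h=Kf$, obtaining
\begin{align*}
\Phi'[(\cP\cL)^2f]+\Phi''[\cP\cL f,\cP\cL f]&=\Phi'[K(\cL+K)f]+\Phi''[Kf,(\cL+K)f]\\
&=\Phi'\left[([K,\cL]+K^2)f\right]+\Phi''[Kf,Kf].
\end{align*}
This is at most $c\norm{f}_{L^p}^p$. By (\ref{ibp}) again, the terms containing $g$ sum to $-2\Phi'[\cL g]+2\Phi''[Kf,g]+\Phi''[g,g]$. The inequalities of H\"older and Young finish the proof.
\end{proof}

\subsection{The Noise of the Limit Equations}\label{subs limit noise}

\begin{lemma}\label{lem limit closed}
Let $k\geq3$ and $r\in[0,\infty]$. For divergence-free $v\in H^\infty$,
\begin{equation}\label{closed R}
\sum_i\left(\inner{(\cP\cL_i)^2v}{v}_k+\norm{\cP\cL_iv}_k^2\right)-\inner{D_rv}{v}_k\leq c\norm{v}_k^2.
\end{equation}
On the torus, for $V\in H^\infty$,
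\begin{equation}\label{closed T}
2\inner{\cB^rV}{V}_k+\sum_{i,j}\norm{\cC^r_{i,j}V}_k^2\leq c\norm{V}_k^2.
\end{equation}
\end{lemma}

\begin{proof}
On the torus, (\ref{closed R}) is the estimate of \cite{G}, up to the bounded operator $D_r$. On either domain, (\ref{slow identities}) with $r=0$ gives $\sum_i(\cP\cL_i)^2v=\sum_i\cP\cL_i^2v+D_0v$. Since $\cP$ is an orthogonal projection on $H^k$, the left side of (\ref{closed R}) is at most
$$\sum_i\left(\inner{\cL_i^2v}{v}_k+\norm{\cL_iv}_k^2\right)+\inner{(D_0-D_r)v}{v}_k.$$
The sum is bounded by (\ref{est2}) with $r=0$.

For (\ref{closed T}) let $U_s=S(s)V$. By Bessel's inequality the left side is at most
\begin{equation}\label{bessel}
\sum_i\cM\left[\inner{G_i^r\cL_iU_s}{U_s}_k+\norm{G_i^rU_s}_k^2\right].
\end{equation}
Suppose $r<\infty$. By (\ref{homological}), the expression in square brackets equals
$$\cE^r_{i,k}(U_s,\cL_iU_s)+r\inner{G_i^rU_s}{[\cA,G_i^r]U_s}_k=\cE^r_{i,k}(U_s,\cL_iU_s)+\frac r2\frac{d}{ds}\norm{G_i^rU_s}_k^2.$$
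The derivative of a bounded function has mean zero, so (\ref{est2}) bounds (\ref{bessel}) by $c\norm{V}_k^2$. The constant is independent of $r$, and (\ref{bessel}) is continuous in $r\in[0,\infty]$. This covers $r=\infty$.
\end{proof}

\section{The Low Mach Number Limit}\label{sec limit}

We construct solutions in Subsection \ref{subs existence} and bound them uniformly in Subsection \ref{subs uniform}. In Subsection \ref{subs corrector} we bring the equation with coloured noise to It\^o form, up to a small error. Theorems \ref{thm R} and \ref{thm T} are proven in Subsections \ref{subs whole} and \ref{subs torus}, and Corollary \ref{cor} in Subsection \ref{subs final}. The symbol $dM$ stands for the differential of a continuous local martingale.

\subsection{Existence of Smooth Solutions}\label{subs existence}

One lemma covers all of our equations. The state space is either $H^\infty(\mathcal{O};\R^4)$ or the space of divergence-free fields in $H^\infty(\mathcal{O};\R^3)$. Let $\chi_R:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,R]$ and to $0$ on $[R+1,\infty)$.

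\begin{lemma}\label{lem existence}
Let $\cB$ and countably many $\cC_j$ be linear maps of the state space, and let $\cN$ be bilinear. Suppose that for each $k\geq3$,
\begin{gather*}
\norm{\cB U}_k\leq c\norm{U}_{k+2},\qquad\sum_j\norm{\cC_jU}_k^2\leq c\norm{U}_{k+1}^2,\qquad2\inner{\cB U}{U}_k+\sum_j\norm{\cC_jU}_k^2\leq c\norm{U}_k^2,\\
\norm{\cN(U,V)}_k\leq c\norm{U}_k\norm{V}_{k+1},\qquad|\inner{\cN(U,V)}{V}_k|\leq c\left(\norm{U}_3\norm{V}_k+\norm{U}_k\norm{V}_3\right)\norm{V}_k.
\end{gather*}
Then for deterministic smooth $U_0$ the truncated equation
$$dU=\left(\cB U-\chi_R(\norm{U}_3)\cN(U,U)\right)dt+\sum_j\cC_jU\,dW^j$$
has a unique global smooth solution. It is a measurable function of the Brownian Motions, and the function does not depend on the stochastic basis. The equation without $\chi_R$ has a unique maximal smooth solution, which agrees with the truncated one until its $H^3$ norm reaches $R$.
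\end{lemma}

\begin{proof}
Apply $J_n$ to the datum and to both coefficients. This gives an equation with Lipschitz coefficients on the range of $J_n$ in $L^2$, with a global solution $U^n$. As $J_n$ is an orthogonal projection on $H^k$, the hypotheses give
$$d\norm{U^n}_k^2\leq c_R\norm{U^n}_k^2\,dt+dM.$$
By Lemma \ref{gronwall}, $\sup_{t\leq T}\norm{U^n_t}_k$ is bounded in probability, uniformly in $n$, for every $k$.

Let $n\leq n'$ and $Z=U^n-U^{n'}$. Stop when either $H^6$ norm reaches $\lambda$. Until then both processes solve the truncated equation, up to errors in the coefficients which are at most $c_\lambda/n$ in $H^3$. With $\chi=\chi_R(\norm{U^n}_3)$ and $\chi'=\chi_R(\norm{U^{n'}}_3)$, the difference of the nonlinear terms is
$$(\chi-\chi')\cN(U^n,U^n)+\chi'\cN(Z,U^n)+\chi'\cN(U^{n'},Z).$$
Its $H^3$ inner product with $Z$ is at most $c_\lambda\norm{Z}_3^2$. Therefore
$$d\norm{Z}_3^2\leq c_\lambda\left(\norm{Z}_3^2+n^{-1}\right)dt+dM.$$
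By Lemma \ref{gronwall}, $(U^n)$ is Cauchy in probability in $C([0,T];H^3)$. By interpolation it is Cauchy in every $C([0,T];H^k)$. The limit solves the truncated equation. It is a function of the Brownian Motions as claimed, because each $U^n$ is.

The same difference estimate, now without errors, gives uniqueness up to any stopping time. The truncated solutions are therefore consistent until their $H^3$ norms reach the truncation level. Letting $R\to\infty$ defines the maximal solution.
\end{proof}

The lemma applies to (\ref{sym}) with $\delta=0$, by (\ref{est2}) with $r=0$ and by (\ref{N energy}), (\ref{N bound}). In this application the bound on $\cB$ depends on $\ep$, which is harmless. For $\delta>0$ we use the same proof path by path, with $\cC_j=0$ and the continuous family $\cB_t=-\ep^{-1}\cA+\sum_i\eta^i_t\cL_i$. The energy hypothesis is then (\ref{est1}) with $r=0$, and the solution is adapted because its approximations are. The lemma applies to (\ref{limit R}) and (\ref{limit T}) by Lemma \ref{lem limit closed}. The other hypotheses for (\ref{limit T}) are inherited under the mean, since $S$ is unitary and Bessel's inequality holds.

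\subsection{Uniform Estimates}\label{subs uniform}

In this subsection and the next, $U$ is a smooth solution with datum $U_0$ of
\begin{equation}\label{chi equation}
dU+\frac1\ep\cA U\,dt+\chi\,N(U,U)\,dt=\sum_i\cL_iU\circ dW^{\delta,i}
\end{equation}
on $[0,\sigma]$. Here $\chi$ is a continuous adapted process with values in $[0,1]$, and $\sigma\leq T\wedge\vartheta$ is a stopping time. We abbreviate $G_i=G_i^{r_\ep}$ and $N=N(U,U)$.

\begin{proposition}\label{prop uniform}
For each $k\geq3$ there is a constant $c$ such that, for all sufficiently small $\ep$ and all $L,\lambda>0$,
$$\PP\left(\sup_{t\leq\sigma}\norm{U_t}_k^2\geq\lambda,\ \int_0^\sigma\left(\chi\norm{\nabla U}_{L^\infty}+\chi\delta^a\norm{U}_3+|y|^2\right)dt\leq L\right)\leq\frac{c\,e^{c(L+T)}}{\lambda}\norm{U_0}_k^2.$$
\end{proposition}

\begin{proof}
Write $\cE_i=\cE^{r_\ep}_{i,k}$. If $\delta=0$, the drift of $\norm{U}_k^2$ is $-2\chi\inner{N}{U}_k+\sum_i\cE_i(U,\cL_iU)$. The claim follows from (\ref{N energy}), (\ref{est2}) and Lemma \ref{gronwall}.

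If $\delta>0$, consider the corrected energy
$$\psi=\norm{U}_k^2+\delta\sum_i\eta^i\cE_i(U,U).$$
Before $\vartheta$ we have $\delta|\eta|\leq\delta^a$. By (\ref{est1}), $\frac12\norm{U}_k^2\leq\psi\leq2\norm{U}_k^2$ for small $\ep$. The paths of $U$ are differentiable, and
\begin{align*}
d\norm{U}_k^2&=\Big(2\sum_i\eta^i\inner{\cL_iU}{U}_k-2\chi\inner{N}{U}_k\Big)dt,\\
d\left(\delta\eta^i\cE_i(U,U)\right)&=\cE_i(U,U)\left(dW^i-\eta^i\,dt\right)+2\delta\eta^i\cE_i\Big(U,-\frac1\ep\cA U-\chi N+\sum_j\eta^j\cL_jU\Big)dt.
\end{align*}
Since $\cA$ is skew-adjoint, $\cE_i(U,\cA U)=-\inner{[\cA,G_i]U}{U}_k$. The singular terms in $d\psi$ therefore sum to
$$2\sum_i\eta^i\inner{\left(\cL_i-G_i+r_\ep[\cA,G_i]\right)U}{U}_k\,dt,$$
which vanishes by (\ref{homological}). What remains is
$$d\psi=\Big(-2\chi\inner{N}{U}_k-2\chi\delta\sum_i\eta^i\cE_i(U,N)+2\sum_{i,j}y^iy^j\cE_i(U,\cL_jU)\Big)dt+dM.$$
By (\ref{N energy}), (\ref{est3}) and (\ref{est2}), the drift is at most $c(\chi\norm{\nabla U}_{L^\infty}+\chi\delta^a\norm{U}_3+|y|^2)\psi$. Lemma \ref{gronwall} gives the result.
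\end{proof}

\subsection{Reduction to It\^o Form}\label{subs corrector}

\begin{lemma}\label{lem corrector}
There is a continuous adapted process $\hat U$ which satisfies, on $[0,\sigma]$,
\begin{equation}\label{ito form}
d\hat U=\Big(-\frac1\ep\cA\hat U-\chi N+\frac12\sum_iG_i\cL_iU+f\Big)dt+\sum_i(G_iU+g_i)\,dW^i,
\end{equation}
where for every $k\geq3$,
\begin{equation}\label{errors}
\big\Vert\hat U-U\big\Vert_k+\norm{f}_k+\sum_i\norm{g_i}_k\leq c\,\delta^a\left(1+\norm{U}_{k+3}\right)^2.
\end{equation}
\end{lemma}

\begin{proof}
For $\delta=0$ take $\hat U=U$ and $f=g_i=0$. For $\delta>0$ put $\zeta^{ij}=y^iy^j-\frac12\mathbf{1}_{i=j}$, so that
$$d\zeta^{ij}=-\frac2\delta\zeta^{ij}\,dt+\eta^i\,dW^j+\eta^j\,dW^i.$$
Let $\Gamma_{ij}=\cR_{r_\ep/2}(G_i\cL_j)$ and define
$$\hat U=U+\delta\sum_i\eta^iG_iU+\frac\delta2\sum_{i,j}\zeta^{ij}\Gamma_{ij}U.$$
We differentiate, and commute $\cA$ to the left in each of the two correctors. The terms linear in $\eta^i$ give $\eta^i(\cL_i-G_i+r_\ep[\cA,G_i])U$, which is zero by (\ref{homological}). The first corrector also produces $\sum_iG_iU\,dW^i$ and the drift
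$$\sum_{i,j}y^iy^jG_i\cL_jU=\frac12\sum_iG_i\cL_iU+\sum_{i,j}\zeta^{ij}G_i\cL_jU.$$
The second corrector produces $\zeta^{ij}(-\Gamma_{ij}+\frac{r_\ep}2[\cA,\Gamma_{ij}])U=-\zeta^{ij}G_i\cL_jU$, which cancels the last sum. We arrive at (\ref{ito form}) with
\begin{align*}
f&=-\chi\sqrt\delta\sum_iy^iG_iN-\chi\frac\delta2\sum_{i,j}\zeta^{ij}\Gamma_{ij}N+\frac{\sqrt\delta}2\sum_{i,j,l}\zeta^{ij}y^l\Gamma_{ij}\cL_lU,\\
g_i&=\frac{\sqrt\delta}2\sum_jy^j(\Gamma_{ij}+\Gamma_{ji})U.
\end{align*}
Uniformly in $r_\ep$, the operator $G_i$ loses one derivative and $\Gamma_{ij}$ loses two. Each scalar coefficient is at most $c\sqrt\delta(1+|y|)^3\leq c\delta^a$ before $\vartheta$. With (\ref{N bound}) this proves (\ref{errors}).
\end{proof}

\subsection{The Whole Space}\label{subs whole}

\begin{proof}[Proof of Theorem \ref{thm R}]
Take $a=\frac12-\frac1p$ and $\chi=1$, let $\tau\leq T$, and write $U=U^\ep$. Since $\sup_{t\leq\tau}\norm{v_t}_8<\infty$ almost surely, stopping $v$ at a high level changes $\tau$ only on an event of small probability. We may thus assume that $\norm{v}_8$ is bounded on $[0,\tau]$ by a constant. Choose a constant $L_0$ with $\int_0^\tau\norm{\nabla v}_{L^\infty}dt\leq L_0-1$. For $\lambda>\norm{U_0}_8$ define
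$$\sigma=\tau\wedge\vartheta\wedge\inf\left\{t:\norm{U_t}_8\geq\lambda\right\}\wedge\inf\left\{t:\int_0^t\norm{\nabla U_s}_{L^\infty}ds\geq L_0\right\}.$$
Then $\sigma<\Theta^\ep$. Constants $c_\lambda$ may depend on $\lambda$ but not on $\ep$.

\emph{Step 1: dispersion.} Let $\hat Z=\Pi\hat U$. By Lemma \ref{lem corrector}, on $[0,\sigma]$,
$$\hat Z_t=S(t/\ep)\Pi\hat U_0+\int_0^tS\left(\tfrac{t-s}\ep\right)\Pi F_s\,ds+\sum_i\int_0^tS\left(\tfrac{t-s}\ep\right)\Pi F^i_s\,dW^i_s,$$
where $F$ and $F^i$ are bounded by $c_\lambda$ in $H^3$. We extend them by zero after $\sigma$. The group $S(t)\Pi$ is a sum of the two half-wave groups composed with bounded Fourier multipliers. Lemma \ref{strichartz}, rescaling in time and H\"older's inequality give
$$\norm{S(\cdot/\ep)\Pi F}_{L^2(0,T;W^{2,p})}\leq c\,\ep^a\norm{F}_3.$$
This bounds the first term, and the second by Minkowski's inequality. For the third we apply Lemma \ref{type 2} at each fixed $t$, integrate in $t$, and exchange the two time integrals, as in \cite{BM}. Altogether,
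\begin{equation}\label{dispersion}
\E\int_0^\sigma\big\Vert\hat Z\big\Vert_{W^{2,p}}^2dt\leq c_\lambda\ep^{2a}.
\end{equation}

\emph{Step 2: the divergence-free part.} Let $\hat v=\sP\hat U$ and $Z=U-(0,\hat v)=\hat Z+U-\hat U$. By (\ref{errors}) with $k=5$,
$$\norm{\hat v}_5\leq c_\lambda,\qquad\norm{Z}_{W^{2,p}}\leq\big\Vert\hat Z\big\Vert_{W^{2,p}}+c_\lambda\delta^a.$$
Apply $\sP$ to (\ref{ito form}) and substitute $U=(0,\hat v)+Z$. Note that
$$\sP N(U,U)=\cP\cL_{\hat v}\hat v+\sP N(Z,U)+\sP N((0,\hat v),Z).$$
By Lemma \ref{lem slow}, $\hat v$ solves (\ref{limit R}) with $r_\ep$ in place of $r$, up to errors $\tilde f$ in the drift and $\tilde g_i$ in the noise. These satisfy
$$\big\Vert\tilde f\big\Vert_{L^p}+\sum_i\norm{\tilde g_i}_{W^{1,p}}\leq c_\lambda\left(\big\Vert\hat Z\big\Vert_{W^{2,p}}+\delta^a\right).$$
The difference $e=\hat v-v$ is divergence-free, has $\norm{e_0}_{L^p}\leq c\delta^a$, and solves
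\begin{align*}
de={}&\Big(-\cP(\cL_{\hat v}e+\cL_ev)+\frac12\sum_i(\cP\cL_i)^2e-\frac12D_{r_\ep}e-\frac12(D_{r_\ep}-D_r)v+\tilde f\Big)dt\\
&+\sum_i(\cP\cL_ie+\tilde g_i)\,dW^i.
\end{align*}
We have $\cP\cL_{\hat v}e=\cL_{\hat v}e-\cQ\cL_e\hat v$ and $\Phi'(e)[\cL_{\hat v}e]=0$. The nonlinear terms therefore contribute at most $c_\lambda\norm{e}_{L^p}^p$ to the drift of $\Phi(e)$. By It\^o's formula and Lemma \ref{lem Lp}, the whole drift is at most $c_\lambda\norm{e}_{L^p}^{p-2}(\norm{e}_{L^p}^2+\beta)$, where
$$\beta=\big\Vert\hat Z\big\Vert_{W^{2,p}}^2+\delta^{2a}+\norm{(D_{r_\ep}-D_r)v}_3^2.$$
Put $\psi=(\Phi(e)+\ep^p)^{2/p}$. This is a concave increasing function of $\Phi(e)$, so $d\psi\leq c_\lambda(\psi+\beta)\,dt+dM$. Lemma \ref{gronwall} and (\ref{dispersion}) yield, for every $\ell>0$,
\begin{equation}\label{stability}
\PP\left(\sup_{t\leq\sigma}\norm{e_t}_{L^p}^2\geq\ell\right)\leq\frac{c_\lambda}\ell\left(\ep^{2a}+\delta^{2a}+\E\int_0^\tau\norm{(D_{r_\ep}-D_r)v}_3^2\,dt\right).
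\end{equation}
The last expectation tends to zero by dominated convergence, and it vanishes if $r_\ep=r$.

\emph{Step 3: removal of the stopping time.} On $[0,\sigma]$ we have $U-(0,v)=Z+(0,e)$ and $\norm{e}_{W^{3,p}}\leq c_\lambda$. Sobolev embedding and interpolation give
$$\norm{\nabla(U-(0,v))}_{L^\infty}\leq c_\lambda\left(\big\Vert\hat Z\big\Vert_{W^{2,p}}+\delta^a+\norm{e}_{L^p}^{1/3}\right).$$
By (\ref{dispersion}) and (\ref{stability}), for each fixed $\lambda$,
$$\PP\left(\int_0^\sigma\norm{\nabla U}_{L^\infty}dt\geq L_0\right)\to0.$$
For small $\ep$ we also have $\delta^a\int_0^\sigma\norm{U}_3\,dt\leq\delta^a\lambda T\leq1$. Proposition \ref{prop uniform} then gives, for any $L_1>0$,
$$\PP\left(\norm{U_\sigma}_8\geq\lambda\right)\leq\PP\left(\int_0^T|y|^2dt>L_1\right)+c\,e^{c(L_0+L_1+1+T)}\lambda^{-2}\norm{U_0}_8^2,$$
with $c$ independent of $\lambda$. Choosing first $L_1$ and then $\lambda$ large, and using (\ref{OU}), we conclude that
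\begin{equation}\label{removal}
\lim_{\lambda\to\infty}\limsup_{\ep\to0}\PP(\sigma<\tau)=0.
\end{equation}
On $\{\sigma=\tau\}$ we have $\Theta^\ep>\tau$. Item 1 follows from (\ref{removal}) and one more application of Proposition \ref{prop uniform}, for general $k$. Items 2 and 3 follow from (\ref{errors}), (\ref{dispersion}), (\ref{stability}) and (\ref{removal}). For item 3 note that $\delta^a=r^a\ep^a$.
\end{proof}

\subsection{The Torus}\label{subs torus}

\begin{proof}[Proof of Theorem \ref{thm T}]
Take $a=\frac14$ and fix $R>\norm{U_0}_3$. In Steps 1 and 2, $U^\ep$ denotes the global solution of (\ref{chi equation}) with $\chi=\chi_R(\norm{U^\ep}_3)$, and $V^\ep_t=S(-t/\ep)U^\ep_t$. Note that $\norm{V^\ep}_k=\norm{U^\ep}_k$.

\emph{Step 1: tightness.} We have $\chi(\norm{\nabla U^\ep}_{L^\infty}+\delta^a\norm{U^\ep}_3)\leq c(R+1)$. By Proposition \ref{prop uniform} and (\ref{OU}), $\sup_{t\leq T}\norm{V^\ep_t}_k$ is bounded in probability for every $k$. Applying $S(-t/\ep)$ to (\ref{ito form}), we obtain
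\begin{equation}\label{filtered}
V^\ep_t=U_0+\int_0^tb^\ep(s/\ep,V^\ep_s)\,ds+\sum_i\int_0^tG_i^{r_\ep}(s/\ep)V^\ep_s\,dW^i_s+\mathcal{Z}^\ep_t,
\end{equation}
where
$$b^\ep(s,V)=\frac12\sum_i(G_i^{r_\ep}\cL_i)(s)V-\chi_R(\norm{V}_3)\,S(-s)N(S(s)V,S(s)V).$$
By (\ref{errors}) and (\ref{OU}), $\mathcal{Z}^\ep\to0$ in probability in every $C([0,T];H^k)$. Until $\norm{V^\ep}_{k+3}$ reaches a given level, both integrands in (\ref{filtered}) are bounded in $H^{k+1}$ uniformly in $\ep$. By the Burkholder-Davis-Gundy inequality and Kolmogorov's criterion, $V^\ep-\mathcal{Z}^\ep$ is bounded in probability in $C^{1/4}([0,T];H^{k+1})$. This space embeds compactly in $C([0,T];H^k)$.

Define
$$W^{i,j,\ep}_t=\int_0^t\phi_j(s/\ep)\,dW^i_s.$$
These are jointly Gaussian martingales with bounded integrands. By orthonormality of the $\phi_j$, their covariations converge to those of independent Brownian Motions. Thus any sequence $\ep\to0$ has a subsequence along which $(V^\ep,(W^{i,j,\ep}))$ converges in law, with $V^\ep$ in $C([0,T];H^k)$ for every $k$. Call the limit $(V,(W^{i,j}))$. The increments of $(W^{i,j,\ep})$ after time $t$ are independent of the joint past, and this property passes to the limit. So the $W^{i,j}$ are independent Brownian Motions for the filtration generated by the limit.

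\emph{Step 2: identification.} Fix $n$. In both integrands of (\ref{filtered}), apply $J_n$ on the left and replace $V^\ep_s$ by $J_nV^\ep_s$, except inside $\chi_R$. Call the new drift $b^\ep_n$. This changes each integrand by at most $cn^{-1}(1+\norm{V^\ep_s}_4)^2$ in $L^2$, uniformly in $\ep$.

The new coefficients are trigonometric polynomials in the fast time. Their frequencies lie in a finite set which does not depend on $\ep$, and their coefficients converge as $r_\ep\to r$. In particular,
$$J_nG_i^{r_\ep}(s)J_n=\sum_j\phi_j(s)\,J_n\cC^{r_\ep}_{i,j}J_n$$
is a finite sum. Consequently the residual
$$\mathcal{Y}^\ep_n(t)=V^\ep_t-U_0-\int_0^tb^\ep_n(s/\ep,V^\ep_s)\,ds-\sum_{i,j}\int_0^tJ_n\cC^{r_\ep}_{i,j}J_nV^\ep_s\,dW^{i,j,\ep}_s$$
satisfies, for every $\ell>0$,
\begin{equation}\label{residual}
\lim_{n\to\infty}\limsup_{\ep\to0}\PP\left(\sup_{t\leq T}\norm{\mathcal{Y}^\ep_n(t)}>\ell\right)=0.
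\end{equation}
Now let $\ep\to0$ with $n$ fixed. The terms of non-zero frequency in the drift integrate to zero in the limit, by the Riemann-Lebesgue lemma. This holds uniformly in $t$ and for $V^\ep$ in compact subsets of $C([0,T];H^3)$. The stochastic integrals are finite dimensional and converge by Lemma \ref{kurtz}. Hence $\mathcal{Y}^\ep_n$ converges in law to
\begin{align*}
\mathcal{Y}_n(t)={}&V_t-U_0-\int_0^tJ_n\left(\cB^rJ_nV_s-\chi_R(\norm{V_s}_3)\bar N(J_nV_s,J_nV_s)\right)ds\\
&-\sum_{i,j}\int_0^tJ_n\cC^r_{i,j}J_nV_s\,dW^{i,j}_s.
\end{align*}
By (\ref{residual}), $\mathcal{Y}_n\to0$ in probability. Since $V$ has smooth paths, we may remove $J_n$ as $n\to\infty$. We find that $V$ solves the truncated form of (\ref{limit T}). Lemma \ref{lem existence} determines the joint law of $V$ and its Brownian Motions, so the whole family converges.

\emph{Step 3: removal of the truncation.} Denote the truncated processes by $V^{\ep,R}$ and $V^R$. Given $F$ as in item 1, choose $R$ so large that $F$ vanishes on paths whose $H^3$ norm reaches $R$. Then $F(V^\ep)\mathbf{1}_{\Theta^\ep>T}=F(V^{\ep,R})$, and the same holds for the limit. This proves the convergence in item 1. Letting $F$ increase to $1$ gives the bound on the lifetimes.

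If $r=\infty$ then $G_i^\infty$ commutes with $S$, so $\cC^\infty_{i,j}=0$ for $j\geq1$. Thus $V^R=\Psi((W^{i,0})_i)$ for a measurable map $\Psi$. Since $W^{i,0,\ep}=W^i$, Step 2 shows that $(V^{\ep,R},W)$ converges in law to $(\Psi(W),W)$. Approximating $\Psi$ in probability by continuous maps, we deduce that $V^{\ep,R}\to\Psi(W)$ in probability. Take $T\geq\tau$. On the event that $\sup_{t\leq\tau}\norm{V_t}_3\leq R-1$ and $\sup_{t\leq T}\Vert V^{\ep,R}_t-V^R_t\Vert_3<1$, neither truncation is active on $[0,\tau]$. Letting $\ep\to0$ and then $R\to\infty$ proves item 2.

\emph{Step 4: the limiting velocity.} The velocity component of $S(s)V$ is $v+w(s)$, where $w(s)$ is a gradient and $\cM[w]=0$. Both $\cL_ww=\frac12\nabla|w|^2$ and $q\nabla q$ are gradients, so $\sP\bar N(V,V)=\cP\cL_vv$. Next, $\cM[S(s)V]=(\bar q,v)$ with $\bar q$ constant in space. For $r<\infty$, Lemma \ref{lem slow} therefore gives
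$$\sP\cB^rV=\frac12\sum_i(\cP\cL_i)^2v-\frac12D_rv,\qquad\sP\cC^r_{i,0}V=\cP\cL_iv.$$
For $j\geq1$ it gives $\sP\cC^r_{i,j}V=\cP\cL_iw_j$. Here $w_j$ is a gradient because $\cM[\phi_j]=0$, so $\cP\cL_iw_j=-\cP\cT_iw_j$ by (\ref{key}). These identities pass to $r=\infty$ by continuity, and (\ref{slow T}) follows.
\end{proof}

\subsection{Final Steps: Selection of the Limit}\label{subs final}

\begin{proof}[Proof of Corollary \ref{cor}]
If $r=\infty$ then $D_r=0$ and $w_j=0$. If every $\xi_i$ is constant then every $\cT_i=0$. In both cases (\ref{limit R}) and (\ref{slow T}) reduce to the It\^o form of (\ref{projected}), which proves item 1.

For item 2, note that $\cP\cL_i$ is skew-symmetric on divergence-free fields. It\^o's formula for (\ref{limit R}) gives (\ref{energy}). For (\ref{slow T}) it shows that $\norm{v}^2$ is a continuous semimartingale with drift
$$-\inner{D_rv}{v}+\sum_i\sum_{j\geq1}\norm{\cP\cT_iw_j}^2.$$
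By Bessel's inequality, the double sum is a continuous quadratic form in $V$ bounded by $c\norm{\Pi V}^2$. It vanishes at $t=0$ because $\Pi U_0=0$. On both domains, then, the drift of $\norm{v}^2$ is continuous in time, with initial value
$$-\sum_i\norm{(1-r^2\Delta)^{-\frac12}\cQ\cL_{u_0}\xi_i}^2<0.$$
Almost surely, on any interval where a continuous semimartingale is constant, its quadratic variation and hence both parts of its decomposition are constant. So $\norm{v}$ is not constant on any $[0,t]$. Smooth solutions of (\ref{projected}) have constant $L^2$ norm, and item 2 follows.

For item 3, the exceptional data form the common kernel of the bounded maps $u_0\mapsto\cQ\cL_{u_0}\xi_i$, which is a closed subspace. Suppose it contains every divergence-free $u_0\in H^\infty$. Taking the divergence gives $\sum_{j,l}\partial_ju_0^l\,\partial_l\xi_i^j=0$ everywhere. Fix a point $x_0$. Every trace-free matrix is the gradient at $x_0$ of a smooth divergence-free field supported near $x_0$, as one sees by cutting off a quadratic vector potential. Since $\dv\xi_i=0$, we may choose $\partial_ju_0^l(x_0)=\partial_l\xi_i^j(x_0)$. This gives $|\nabla\xi_i(x_0)|^2=0$, so every $\xi_i$ is constant.
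\end{proof}

\appendix
\section{Appendix}\label{appendix}

The following standard results are used in the text.

\begin{lemma}\label{gronwall}
Let $\sigma$ be a bounded stopping time. Let $\psi\geq0$ be a continuous It\^o process on $[0,\sigma]$ with deterministic initial value, whose drift is at most $\alpha\psi+\beta$ for non-negative progressive processes $\alpha,\beta$ with integrable paths. Then for all $L,\lambda>0$,
$$\PP\left(\sup_{t\leq\sigma}\psi_t\geq\lambda,\ \int_0^\sigma\alpha\,dt\leq L\right)\leq\frac{e^L}\lambda\left(\psi_0+\E\int_0^\sigma\beta\,dt\right).$$
\end{lemma}

\begin{proof}
The non-negative process $\psi_t\exp(-\int_0^t\alpha\,ds)$ is at most $\psi_0+\int_0^t\beta\,ds$ plus a local martingale starting from zero. Stop it on reaching $\lambda e^{-L}$, localise, and take expectations.
\end{proof}

\begin{lemma}\label{strichartz}
Let $2<p<\infty$ and $\frac1s+\frac1p=\frac12$. Then
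$$\big\Vert e^{\pm\ii t\sqrt{-\Delta}}f\big\Vert_{L^s(\R;L^p(\R^3))}\leq c\norm{f}_{\dot H^{2/s}}\leq c\norm{f}_1.$$
\end{lemma}

\begin{proof}
This is the Strichartz estimate for the wave equation; see \cite{KT}.
\end{proof}

\begin{lemma}\label{type 2}
Let $2\leq p<\infty$ and let $g_1,\dots,g_I$ be progressive $L^p$-valued processes. Whenever the right side is finite,
$$\E\Big\Vert\sum_i\int_0^tg_i\,dW^i\Big\Vert_{L^p}^2\leq c\,\E\int_0^t\sum_i\norm{g_i}_{L^p}^2\,ds.$$
\end{lemma}

\begin{proof}
The space $L^p$ has martingale type $2$; see \cite{NVW}.
\end{proof}

\begin{lemma}\label{kurtz}
Let $X^\ep$ be continuous adapted matrix-valued processes, and let $Y^\ep$ be continuous $\R^d$-valued martingales whose quadratic variations at time $T$ have uniformly bounded expectation. If $(X^\ep,Y^\ep)$ converges in law to $(X,Y)$ in the uniform topology on $[0,T]$, then $(X^\ep,Y^\ep,\int X^\ep dY^\ep)$ converges in law to $(X,Y,\int X\,dY)$.
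\end{lemma}

\begin{proof}
This is a special case of \cite{KuP}, Theorem 2.2.
\end{proof}

\end{document}
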